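\documentclass[twocolumn,aps,pra,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Exact Feed-Forward Neural Networks on a Single Qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum models of a feed-forward neural network usually pay for its nonlinearity with additional qubits, entangling gates, or an approximation at every node. The coherent feed-forward quantum neural network (CFFQNN) uses one qubit per node and one controlled rotation per hidden connection, and its output generally differs from that of the classical network. We show that a single qubit can reproduce the classical output exactly. For any feed-forward network with smooth activations, we construct a random sequence of rotations, free of intermediate measurements, whose average action is the rotation by the network's output followed by depolarization of a chosen strength $\delta\le1$. The expected number of gates is $O(\Lambda^2/\delta)$, where $\Lambda$ is a path norm of the weights. It does not otherwise depend on the number of features or on the widths, and it contains no precision parameter. For residual networks with the $1/L$ scaling it is also independent of the depth $L$. Freezing the randomness gives a fixed circuit of $O(\Lambda^2/\varepsilon^2)$ gates with root-mean-square error $\varepsilon$. At every fixed depth, these counts are optimal up to constants among all schemes that read their features classically, on any number of qubits. Finally, one measurement of the circuit gives an unbiased estimate of the gradient with respect to all of the weights.
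\end{abstract}

\maketitle

\section{Introduction}

Quantum machine learning asks which learning models can be run on quantum hardware, and at what cost~\cite{Biamonte,Cerezo}. Feed-forward networks are a natural test case. They alternate linear maps with nonlinear activations, and the activations have no direct counterpart in unitary evolution. A \emph{coherent} implementation must supply them without measuring between layers.

Singh, Goldberg, and Heshami proposed the coherent feed-forward quantum neural network (CFFQNN) for this purpose~\cite{Singh}. It has the layers and connections of a classical network, and its qubit and C-NOT counts do not depend on the number of features. Both counts still grow with the network, however, and every feature must be processed to set the first-layer angles. The circuit also does not compute the classical network that it resembles.

In this work, we remove these three restrictions. Our model uses one qubit and no entangling gates. Each of its gates reads at most one feature, and its length is controlled by the size of the weights and not by their number. Its mean output equals the classical output up to a known factor, with no approximation error at any layer. We prove a lower bound that matches the gate count at every fixed depth, and we show how to obtain gradients.

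These are statements about quantum resources. One qubit is easy to simulate, and we claim no computational speedup. All results are analytical.

\subsection{Artificial Neural Network}

We describe an artificial neural network (ANN) by a finite directed acyclic graph, so that skip connections are allowed. An input node $i$ carries a feature, $z_i=h_i=X_i\in[-1,1]$, for $i=1,\dots,N$. Every other node $v$ has at least one predecessor and computes
\begin{equation}
z_v=b_v+\sum_{u\to v}W_{vu}h_u,\qquad h_v=f_v(z_v),
\label{eq:ann}
\end{equation}
with activation $f_v$.

Following Barron~\cite{Barron}, we write each activation as a superposition of sinusoids. That is, we choose a finite positive measure $\nu_u$ such that
\begin{equation}
h_u=\int\sin(\omega z_u+\varphi)\,d\nu_u(\omega,\varphi)
\label{eq:fourier}
\end{equation}
for all values that $z_u$ can take. Let $a_u>0$ be the total mass of $\nu_u$, and put
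\begin{equation}
A_u=\begin{cases}a_u,&u\text{ an input},\\ \int(1+\omega^2)\,d\nu_u,&\text{otherwise}.\end{cases}
\end{equation}
We call the activation \emph{smooth} if $A_u<\infty$. Inputs have $A_u=1$, the sine has $A_u=2$, and $\sin^2(z/2)$ has $A_u=3/2$. Every three times continuously differentiable function is smooth in this sense, including the logistic function, $\tanh$, softplus, and GELU (Sec.~\ref{m:fourier}).

Finally, fix positive bounds $M_{vu}\ge|W_{vu}|$. Except when training, we delete the zero weights and take $M_{vu}=|W_{vu}|$. Set $\Lambda_i=1$ at the inputs and
\begin{equation}
\Lambda_v=\max\Big\{7\sum_{u\to v}A_uM_{vu}\Lambda_u,\ \max_{u\to v}\Lambda_u\Big\}.
\label{eq:Lambda}
\end{equation}
Without its second entry, this recursion would sum the product of the factors $7A_uM_{vu}$ over all paths into $v$. Thus $\Lambda_v$ is a monotone version of the path norm, a standard width-independent measure of the size of a network~\cite{Neyshabur,EW}.

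\subsection{Quantum Neural Network}

Write $R_{\mathbf n}(\theta)=\exp(-\mathrm{i}\theta\,\mathbf n\cdot\boldsymbol\sigma/2)$ for a rotation about the unit axis $\mathbf n$. The CFFQNN prepares each first-layer qubit as $R_y(z)|0\rangle$ and connects later qubits by controlled $R_y$ gates. After its own rotations, a qubit acts only as a control, so it could be measured at that point without changing the output. Tacchino \emph{et al.}\ noted the same equivalence for a related network~\cite{Tacchino}. The CFFQNN is therefore a network of random bits, each firing with probability $\sin^2(z/2)$.

Such a network differs from the ANN with activation $\sin^2(z/2)$, because averaging does not commute with the activation. Consider one control that fires with probability $1/2$, with weight $2\pi$ and no bias. Its target never fires in the CFFQNN, while the ANN returns $1$.

Other constructions approximate the classical function. Quantum neurons use ancillas and repeat-until-success measurements~\cite{Cao}. Amplitude-encoded networks use polynomial transformations~\cite{QKAN,Rattew}. For $L$ residual blocks, the fully coherent construction of Rattew \emph{et al.}\ has depth $\log(N/\varepsilon)^{O(L)}$ and $O(2^L\log N)$ ancillas, given efficient quantum access to the data and weights~\cite{Rattew}. A recent review lists the exponential dependence on depth as an open problem~\cite{Review}. Modular quantum signal processing composes functions of rotation angles, with an overhead that depends on the accuracy~\cite{Rossi}.

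One qubit that re-uploads its data is known to be a universal approximator~\cite{PS20,PS21,PS24}, but those theorems do not bound the circuit in terms of the weights of a deep network. Approximation rates for smoothness classes deteriorate with the number of features~\cite{Yu,SAQNN}. Gonon and Jacquier obtained a dimension-free rate for the analogue of one hidden layer, using $O(\varepsilon^{-2})$ weights and $O(\log(1/\varepsilon))$ qubits~\cite{GJ}.

Our construction draws on several earlier ideas. Random sampling makes the length of a Hamiltonian simulation depend on the $\ell_1$ norm of the coefficients~\cite{Campbell}. Granet and Dreyer showed that Poisson sampling replaces its discretization error by a known attenuation~\cite{Granet}; see also Ref.~\cite{Kiumi}. Nested conjugation computes formulas in constant space, as in Barrington's theorem and its one-qubit version~\cite{Barrington,Cosentino}. Aaronson and Drucker used one qubit to accumulate the bias of a coin~\cite{AD}, and exact sampling from a function of an unknown bias is the subject of Bernoulli factories~\cite{Keane}. The new ingredient here is a nonlinear step whose attenuation is isotropic and independent of the data. This is what allows exact steps to be nested to any depth.

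\section{Results}

\subsection{The Model: A Feed-Forward Network on One Qubit}

For each node $v$, we define a random circuit $V_v(t,\delta)$ that on average rotates the qubit about the $y$ axis by $tz_v$. Here $t$ is real and $\delta>0$. For an input node, the circuit is the single gate $R_y(tz_v)$.

At any other node, we build the rotation from small \emph{kicks}, each contributed by one predecessor $u$. Conjugating a fixed rotation by $R_y(\theta)$ tilts its axis by $\theta$, so one component of the new axis is proportional to $\sin\theta$. With $\theta=\omega z_u+\varphi$, Eq.~\eqref{eq:fourier} turns this component into the activation $h_u$. The rotation by $\omega z_u$ is supplied by the circuit of node $u$.

The difficulty is that a kick also has second-order effects. These depend on the data, and they would distort the next layer. We cancel this dependence by drawing the untilted axis from the orthonormal triple
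\begin{equation}
\mathbf m_j=\tfrac{1}{\sqrt3}\Big(\sqrt2\cos\tfrac{2\pi j}{3},\ \sqrt2\sin\tfrac{2\pi j}{3},\ 1\Big),\quad j=0,1,2.
\end{equation}
The second moment of this triple is isotropic, whatever rotation is applied to it, while its mean $\hat{\mathbf z}/\sqrt3$ does not vanish. We also use the two fixed gates
\begin{equation}
F_+=R_z(\pi/2),\qquad F_-=R_y(\pi)R_z(\pi/2),
\end{equation}
which select the required component of the axis.

Let $\lambda_u=1$ if $u$ is an input and $\lambda_u=\eu^{-1/2}$ otherwise. For $t\ne0$, define
\begin{align}
\Theta&=\max\{3|t|,\,t^2/\delta\},\qquad
\kappa_u=\frac{3|t|\Lambda_u}{\Theta\Lambda_v}\in(0,1],\label{eq:kappa}\\
\mu_u&=\frac{\sqrt3\,|t|M_{vu}a_u(1+\kappa_u^2)}{2\lambda_u\kappa_u},\label{eq:mu}\\
\gamma_u&=\frac{2|t|M_{vu}a_u\kappa_u}{\sqrt3\,\lambda_u}.\label{eq:gamma}
\end{align}
Put $\tau_u=2\arctan\kappa_u$, $\mu=\sum_u\mu_u$, and $\gamma=\sum_u\gamma_u$. We will see that $\gamma\le\delta$. For $t=0$, put $\mu=\gamma=0$. The circuit $V_v(t,\delta)$ is drawn as follows.

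\begin{enumerate}
\item Draw a Poisson number of independent kicks, with mean $\mu$.
\item For each kick, choose a predecessor $u$ with probability $\mu_u/\mu$, a pair $(\omega,\varphi)$ from $\nu_u/a_u$, and a fresh circuit $V=V_u(\omega,1/2)$. Independently, choose a sign $s=\pm1$ with mean $W_{vu}/M_{vu}$, a uniform axis $\mathbf m\in\{\mathbf m_j\}$, and a uniform $F\in\{F_\pm\}$. Apply
\begin{equation}
K=FR_y(\varphi)\,V\,R_{\mathbf m}(s\sgn(t)\tau_u)\,V^\dagger R_y(-\varphi)F^\dagger,
\label{eq:kick}
\end{equation}
where $V^\dagger$ is the inverse of the same sampled circuit $V$.
\item After the kicks, apply $R_y(tb_v)P$. Here $P$ is the identity with probability $\eu^{-(\delta-\gamma)}$, and otherwise is uniform on $\{\mathbb I,\sigma_x,\sigma_y,\sigma_z\}$.
\end{enumerate}

None of these random choices uses the data. The features appear only in gates $R_y(\pm\omega X_i)$, which are the encoding gates of the CFFQNN. We count each of these as one gate, and we count adjacent data-independent rotations as one gate.

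\begin{theorem}\label{thm:main}
Let $v$ be a non-input node of an ANN with smooth activations. For all real $t$ and all $\delta>0$, the circuit $V=V_v(t,\delta)$ satisfies
\begin{equation}
\E\big[V\rho V^\dagger\big]=\eu^{-\delta}R_y(tz_v)\,\rho\,R_y(tz_v)^\dagger+(1-\eu^{-\delta})\frac{\mathbb I}{2}
\label{eq:main}
\end{equation}
for every input $\X\in[-1,1]^N$ and every state $\rho$. Its expected number of gates is at most
\begin{equation}
1+\Lambda_v^2\max\{3|t|,\,t^2/\delta\}.
\label{eq:count}
\end{equation}
\end{theorem}

To use the model, we take $t=1$ and $\delta=1/2$, start from $|0\rangle$, and measure $\sigma_z$, with a new circuit for each shot. The mean outcome is exactly $\eu^{-1/2}\cos z_v$, and a shot takes at most $1+3\Lambda_v^2$ gates on average. Greater accuracy requires more shots, but it does not require longer circuits.

Any other smooth output activation is obtained by drawing $(\omega,\varphi)$ from $\nu_v/a_v$, applying $R_y(\varphi)V_v(\omega,1/2)$, and measuring $\sigma_x$. The mean outcome is then $\eu^{-1/2}h_v/a_v$, at an average cost of at most $2+2\Lambda_v^2A_v/a_v$ gates.

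\subsubsection{Variations of the Model}

The CFFQNN computes its first-layer sums classically and loads each with one gate. We may do the same by treating the first hidden layer as the input layer, with $A_u=a_u$ for its nodes. Theorem~\ref{thm:main} is unchanged, and the first-layer weights drop out of $\Lambda_v$.

We may also draw the circuit once and keep it. For a fixed circuit acting on $|0\rangle$, let $\mathbf r(\X)$ be the final Bloch vector. The ideal vector is $\mathbf r_*(\X)=(\sin z_v,0,\cos z_v)$.

\begin{corollary}\label{cor:fixed}
Let $0<\varepsilon\le1$.

(a) For every distribution of inputs, there is a fixed one-qubit circuit of at most $21\Lambda_v^2/\varepsilon^2$ gates with $\E_{\X}\|\mathbf r-\mathbf r_*\|^2\le\varepsilon^2$.

(b) For every set of $D$ inputs, there is a fixed one-qubit circuit of $O(\Lambda_v^2\varepsilon^{-2}\log 2D)$ gates with $\|\mathbf r-\mathbf r_*\|\le\varepsilon$ on all of them.

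In both cases, one random draw gives such a circuit with probability at least $1/3$.
\end{corollary}

Part (a) holds at every depth with the exponent $\varepsilon^{-2}$ that Ref.~\cite{GJ} obtained for one hidden layer. By part (b), if the ANN labels a dataset by the sign of $\cos z_v$ with margin greater than $\varepsilon$, then the sign of $\langle\sigma_z\rangle$ reproduces every label.

\subsubsection{Hyperparameters of the Model}

Besides the graph and the activations, the model has the hyperparameters $\delta$ and $M_{vu}$. A smaller $\delta$ gives a purer output and a longer circuit. Larger bounds $M_{vu}$ leave room for the weights to change during training.

The classical cost of drawing a circuit is also small. By Eqs.~\eqref{eq:kappa} and \eqref{eq:mu}, the law of $u$ is a mixture of two distributions that do not depend on $t$ or $\delta$. Once these are tabulated for each node, a circuit takes $O(1)$ random choices per gate.

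\subsection{Results on Layered and Residual Networks}

Let $A$ bound all of the $A_u$, and let $\|W\|_\infty$ denote the largest $\ell_1$ norm of a row of a matrix $W$.

\begin{corollary}\label{cor:arch}
(a) A layered network with weight matrices $\|W^{(\ell)}\|_\infty\le B_\ell$, for $\ell=1,\dots,L$, has
\begin{equation}
\Lambda_v\le\prod_{\ell=1}^L\max\{1,7AB_\ell\}.
\end{equation}

(b) Consider the residual network with $z^{(1)}=W^{(0)}\X+b^{(0)}$ and
\begin{equation}
z^{(\ell+1)}=z^{(\ell)}+\tfrac1L\big[W^{(\ell)}f(z^{(\ell)})+b^{(\ell)}\big]
\label{eq:res}
\end{equation}
for $\ell=1,\dots,L$. If $\|W^{(0)}\|_\infty\le B$ and $\|W^{(\ell)}\|_\infty\le T$, then
\begin{equation}
\Lambda_v\le\max\{1,7B\}\,\eu^{7AT}.
\end{equation}
\end{corollary}

If the activation and the biases are bounded, the range of every $z_u$ is bounded independently of the widths and the depth, and so is $A$. Equation~\eqref{eq:res} is the scaling that leads to neural differential equations~\cite{Chen}. For this family, \emph{one qubit evaluates the network exactly with a constant expected number of gates, for any depth, width, and number of features}. Table~\ref{tab:compare} compares these resources with earlier constructions.

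\begin{table*}[t]
\caption{Coherent implementations of feed-forward networks. Reference~\cite{Rattew} bounds spectral norms and assumes quantum access to the data, so it treats a different class of networks from ours.}
\label{tab:compare}
\begin{tabular}{|l|c|c|c|c|}
\hline
Model & Qubits & Entangling gates & Size of one run & Relation to the classical function\\ \hline
CFFQNN~\cite{Singh} & one per node & yes & one gate per hidden weight & differs in general\\ \hline
Gonon and Jacquier~\cite{GJ} & $O(\log(1/\varepsilon))$ & yes & $O(\varepsilon^{-2})$ weights & error $\varepsilon$, one hidden layer\\ \hline
Rattew \emph{et al.}~\cite{Rattew} & $O(2^L\log N)$ & yes & depth $\log(N/\varepsilon)^{O(L)}$ & error $\varepsilon$, $L$ blocks\\ \hline
Theorem~\ref{thm:main} & 1 & none & $O(\Lambda^2)$ gates on average & exact mean, any depth\\ \hline
Corollary~\ref{cor:fixed}(a) & 1 & none & $O(\Lambda^2/\varepsilon^2)$ fixed gates & error $\varepsilon$, any depth\\ \hline
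\end{tabular}
\end{table*}

\subsection{Optimality of the Gate Count}

We now compare our model with schemes that use any number of qubits, arbitrary gates, intermediate measurements, and unlimited classical processing. We require only that a scheme \emph{read its features classically}. This means that it selects an index $i$, possibly at random or adaptively, and receives $X_i$. A gate $R_y(\omega X_i)$ needs one read, and a dense first-layer sum needs $N$. Queries in superposition are excluded.

Let $\bar X=N^{-1}\sum_iX_i$. We consider two networks with output $z$ and gain $\Gamma$:
\begin{itemize}
\item[(i)] $z^{(1)}=B\bar X$, $z^{(\ell+1)}=B\sin z^{(\ell)}$, and $z=z^{(L)}$, where $B\ge2$ and $\Gamma=B^L$;
\item[(ii)] $z^{(1)}=\bar X$, $z^{(\ell+1)}=z^{(\ell)}+\frac TL\sin z^{(\ell)}$, and $z=z^{(L+1)}$, where $T>0$ and $\Gamma=(1+T/L)^L$.
\end{itemize}

\begin{theorem}\label{thm:lower}
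The following hold for both networks.

(a) Let $0<\varepsilon\le1/24$ and $N\ge\Gamma^2/\varepsilon^2$. There is a distribution on $\{\pm1\}^N$ under which every scheme returning an estimate $y$ with $\E(y-\sin z)^2\le\varepsilon^2$ makes at least $\Gamma^2/(1200\varepsilon^2)$ reads on average.

(b) Let $0<\delta\le1$ and $N\ge576\Gamma^2/\delta$. Every scheme that prepares the state in Eq.~\eqref{eq:main} for all $\X$, with $t=1$ and $\rho=|0\rangle\langle0|$, makes $\Omega(\Gamma^2/\delta)$ reads on average for some $\X$.
\end{theorem}

The exact value of $\langle\sigma_x\rangle$ for a fixed circuit is a function of the features that it reads, so part (a) also applies to the setting of Corollary~\ref{cor:fixed}(a).

Network (i) has $\Lambda\le14^L\Gamma$. Hence, at every fixed depth, the worst-case cost for sine networks with row norms $B\ge2$ is $\Theta(B^{2L}/\delta)$, and one qubit attains it. In particular, the exponential growth with depth in Corollary~\ref{cor:arch}(a) cannot be avoided under classical reads. For deep residual networks, network (ii) shows that exponential growth with $T$ is also necessary.

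\subsection{Training}

Fix the bounds $M_{vu}$, and choose the measures $\nu_u$ to be valid for all weights within these bounds. The weights then affect the circuit only through the means $\xi_{vu}=W_{vu}/M_{vu}$ of the signs. This allows a likelihood-ratio estimator~\cite{Williams}. A bias can be trained as the weight of a constant feature $X_0=1$.

Run $V_{\rm out}(1,1/2)$ once on $|0\rangle$ for the output node, and let $o=\pm1$ be the outcome of measuring $\sigma_z$. Define
\begin{equation}
G_{vu}=\eu^{1/2}\,o\sum_{\text{kicks on }u\to v}\frac{s}{1+s\xi_{vu}}.
\label{eq:grad}
\end{equation}
The sum includes kicks at all levels of the recursion, and it counts each sampled kick once.

\begin{corollary}\label{cor:grad}
If $|W_{vu}|<M_{vu}/2$ on every connection, then
\begin{equation}
\E\,G_{vu}=M_{vu}\frac{\partial\cos z_{\rm out}}{\partial W_{vu}},\qquad
\E\sum_{u\to v}G_{vu}^2\le4\eu\Lambda_{\rm out}^2,
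\end{equation}
where the sum runs over all connections. On average, at most $3\Lambda_{\rm out}^2$ entries of $G$ are nonzero.
\end{corollary}

One shot therefore gives a sparse, unbiased estimate of the entire gradient. This does not by itself guarantee that training converges quickly.

\section{Discussion and Conclusion}

The aims of the CFFQNN were a faithful feed-forward structure, no intermediate measurements, and resources that do not grow with the number of features. We have shown that all three can be met on one qubit, with the classical function reproduced exactly in the mean. The gate count follows the path norm, and it is optimal at each fixed depth when features are read classically. For residual networks with the $1/L$ scaling, it does not grow with depth at all. We are not aware of an earlier coherent implementation of deep nonlinear networks with these properties.

The result has limits. The path norm is independent of width only when the row norms are bounded, as they are for weights of order $1/n$ in layers of width $n$. For a small network with large weights, our circuit can be much longer than the CFFQNN. The rectified linear unit is not smooth in our sense and must be replaced by a surrogate such as softplus. We have also assumed noiseless gates.

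For sine networks, our upper and lower bounds differ by a factor of order $14^{2L}$. We have not optimized the constant, and we do not know whether one qubit can reduce this gap to a polynomial in $L$.

\section{Methods}

We work with Bloch vectors, on which a circuit acts by a matrix in $SO(3)$. Let $[\mathbf n]$ be the matrix of the map $\mathbf r\mapsto\mathbf n\times\mathbf r$, and put $J=[\hat{\mathbf y}]$. The gate $R_{\mathbf n}(\tau)$ has Bloch matrix
\begin{equation}
\cos\tau\,I+(1-\cos\tau)\,\mathbf n\mathbf n^{T}+\sin\tau\,[\mathbf n].
\label{eq:rodrigues}
\end{equation}
In particular, $R_y(\theta)$ acts as $\eu^{\theta J}$, and $\eu^{\theta J}\hat{\mathbf z}=(\sin\theta,0,\cos\theta)$. Equation~\eqref{eq:main} is equivalent to the statement that the mean Bloch matrix of $V_v(t,\delta)$ is $\eu^{-\delta}\eu^{tz_vJ}$.

\subsection{Representing the Activations}\label{m:fourier}

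For $|X|\le1$, the Fourier series of the triangle wave gives
\begin{equation}
X=\frac8{\pi^2}\sum_{k\ge0}\frac{\sin[(2k+1)\pi X/2+k\pi]}{(2k+1)^2}.
\end{equation}
The coefficients sum to $1$, so inputs have $A_u=1$. The identity $\sin^2(z/2)=\frac12\sin\frac\pi2+\frac12\sin(z-\frac\pi2)$ gives $A_u=3/2$ for that activation.

In general, $z_u$ ranges over a bounded interval. A $C^3$ function on this interval extends to a periodic $C^3$ function, whose Fourier coefficients satisfy $\sum_k(1+k^2)^3|c_k|^2<\infty$. The Cauchy--Schwarz inequality gives $\sum_k(1+k^2)|c_k|<\infty$, so $A_u<\infty$.

\subsection{The Mean of One Kick}

\begin{lemma}\label{lem:kick}
Let $U$ be a random circuit whose Bloch matrix $O$ has mean $\lambda\eu^{\theta J}$. Let $\mathbf m\in\{\mathbf m_j\}$ and $F\in\{F_\pm\}$ be uniform, and let $s=\pm1$ have mean $\xi$, with all four variables independent. Then the mean Bloch matrix of $FUR_{\mathbf m}(s\tau)U^\dagger F^\dagger$ is
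\begin{equation}
\Big[1-\frac23(1-\cos\tau)\Big]I+\frac{\lambda\xi\sin\tau\sin\theta}{\sqrt3}\,J.
\label{eq:meankick}
\end{equation}
\end{lemma}

\begin{proof}
We also write $F$ for the Bloch matrix of $F$. The circuit equals $R_{\mathbf n}(s\tau)$ with $\mathbf n=FO\mathbf m$. For fixed $F$ and $O$, the three possible axes are orthonormal. Hence $\E\,\mathbf n\mathbf n^T=I/3$, whatever the distribution of $O$.

The matrix $(I+\eu^{\pi J})/2$ projects onto $\hat{\mathbf y}$, and $F_+\hat{\mathbf x}=\hat{\mathbf y}$. Therefore $\E F=\hat{\mathbf y}\hat{\mathbf x}^T$, and
\begin{equation}
\E\,\mathbf n=\hat{\mathbf y}\hat{\mathbf x}^T\,\lambda\eu^{\theta J}\,\frac{\hat{\mathbf z}}{\sqrt3}=\frac{\lambda\sin\theta}{\sqrt3}\,\hat{\mathbf y}.
\end{equation}
Substitute both moments into Eq.~\eqref{eq:rodrigues}, using $\cos s\tau=\cos\tau$ and $\sin s\tau=s\sin\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

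We use induction along the graph. The case $t=0$ is immediate, so let $t\ne0$. By induction, or directly if $u$ is an input, $V_u(\omega,1/2)$ has mean Bloch matrix $\lambda_u\eu^{\omega z_uJ}$.

\emph{The circuit is well defined.} Equation~\eqref{eq:Lambda} and $a_u\le A_u$ give $\sum_ua_uM_{vu}\Lambda_u\le\Lambda_v/7$. Since $t^2/\Theta\le\delta$ and $\lambda_u\ge\eu^{-1/2}$,
\begin{equation}
\gamma=\frac{2\sqrt3\,t^2}{\Theta\Lambda_v}\sum_u\frac{a_uM_{vu}\Lambda_u}{\lambda_u}\le\frac{2\sqrt{3\eu}}{7}\,\delta<\delta.
\end{equation}

\emph{Mean action.} Let $\bar K_u$ be the mean Bloch matrix of a kick from $u$. Condition on $(\omega,\varphi)$ and apply Lemma~\ref{lem:kick} with $U=R_y(\varphi)V$, $\theta=\omega z_u+\varphi$, and $\xi=\sgn(t)W_{vu}/M_{vu}$. By Eq.~\eqref{eq:fourier}, averaging over $(\omega,\varphi)$ replaces $\sin\theta$ by $h_u/a_u$. We have
\begin{equation}
\sin\tau_u=\frac{2\kappa_u}{1+\kappa_u^2},\qquad 1-\cos\tau_u=\frac{2\kappa_u^2}{1+\kappa_u^2}.
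\end{equation}
Equations~\eqref{eq:mu}, \eqref{eq:gamma}, and \eqref{eq:meankick} therefore give
\begin{equation}
\mu_u(\bar K_u-I)=-\gamma_uI+tW_{vu}h_uJ.
\end{equation}
Summing over $u$, the mean $\bar K$ of a kick satisfies
\begin{equation}
\mathcal G:=\mu(\bar K-I)=-\gamma I+t(z_v-b_v)J.
\label{eq:generator}
\end{equation}
The kicks are independent and their number is Poisson, so their product has mean
\begin{equation}
\sum_{k\ge0}\eu^{-\mu}\frac{\mu^k}{k!}\bar K^k=\eu^{\mathcal G}=\eu^{-\gamma}\eu^{t(z_v-b_v)J}.
\end{equation}
A uniformly random Pauli gate has mean Bloch matrix zero. The last gate thus has mean $\eu^{-(\delta-\gamma)}\eu^{tb_vJ}$, and the full circuit has mean $\eu^{-\delta}\eu^{tz_vJ}$.

\emph{Gate count.} A kick contains three data-independent gates and two copies of $V_u(\omega,1/2)$. If $u$ is an input, it has five gates. Otherwise, by induction and the inequality $3|\omega|\le2\omega^2+9/8$, its expected length given $\omega$ is at most
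\begin{equation}
5+2\Lambda_u^2\Big(2\omega^2+\frac98\Big)\le\frac{29}{4}\Lambda_u^2(1+\omega^2),
\end{equation}
where we used $\Lambda_u\ge1$. In both cases, a kick from $u$ has expected length at most $\frac{29}{4}\Lambda_u^2A_u/a_u$.

Since $\kappa_u\le1$, Eqs.~\eqref{eq:kappa} and \eqref{eq:mu} give
\begin{equation}
\mu_u\le\sqrt{\frac{\eu}{3}}\;M_{vu}a_u\,\Theta\,\frac{\Lambda_v}{\Lambda_u}.
\end{equation}
The expected length of the circuit is therefore at most
\begin{equation}
1+\frac{29}{4}\sqrt{\frac{\eu}{3}}\;\Theta\Lambda_v\sum_uA_uM_{vu}\Lambda_u\le1+\Theta\Lambda_v^2,
\end{equation}
because $\frac{29}{4}\sqrt{\eu/3}<7$. In particular, the circuit is almost surely finite. \qed

\subsection{Proof of Corollary~\ref{cor:fixed}}

(a) Take $t=1$ and $\delta=\varepsilon^2/6$. Both $\mathbf r$ and $\mathbf r_*$ are unit vectors, and the mean of $\mathbf r$ over circuits is $\eu^{-\delta}\mathbf r_*$. For every $\X$, it follows that
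\begin{equation}
\E\|\mathbf r-\mathbf r_*\|^2=2(1-\eu^{-\delta})\le\varepsilon^2/3.
\end{equation}
The expected length is at most $7\Lambda_v^2/\varepsilon^2$. Average the error over $\X$ and apply Markov's inequality to the error and to the length. Each exceeds its stated bound with probability at most $1/3$.

(b) We use the following inequality~\cite[Lemma 2.1]{Geer}. Let $Y$ be a real martingale on $[0,1]$ whose jumps are at most $c$ in absolute value and whose predictable quadratic variation is at most $w$. Then
\begin{equation}
\Pr(|Y_1-Y_0|\ge y)\le2\exp\Big[-\frac{y^2}{2(cy+w)}\Big].
\label{eq:bernstein}
\end{equation}

Take $t=1$ and $\delta=\varepsilon^2/(288\ln18D)$, and omit the final Pauli gate of the outermost circuit. Then $\kappa_u\le3\delta$. Fix $\X$, and let the outermost kicks occur at the times of a Poisson process of rate $\mu$ on $[0,1]$. Let $\mathbf r_\beta$ be the Bloch vector at time $\beta$. By Eq.~\eqref{eq:generator}, $\mathbf Y_\beta=\eu^{-\beta\mathcal G}\mathbf r_\beta$ is a martingale with $\mathbf Y_0=\hat{\mathbf z}$.

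A kick from $u$ moves $\mathbf r_\beta$ by at most $2\kappa_u/\sqrt{1+\kappa_u^2}$, and $\|\eu^{-\beta\mathcal G}\|\le\eu^{\delta}$. Each coordinate of $\mathbf Y$ therefore has jumps of at most $9\delta$. Its predictable quadratic variation is at most
\begin{equation}
\eu^{2\delta}\sum_u\mu_u\frac{4\kappa_u^2}{1+\kappa_u^2}=3\gamma\,\eu^{2\delta}\le6\delta.
\end{equation}
Equation~\eqref{eq:bernstein} with $y=\varepsilon/4$ shows that $\|\mathbf Y_1-\hat{\mathbf z}\|\le\sqrt3\,\varepsilon/4$, except with probability $6\eu^{-\varepsilon^2/(288\delta)}=1/(3D)$.

After the bias gate, $\mathbf r=\eu^{-\gamma}\eu^{z_vJ}\mathbf Y_1$. Outside the exceptional event, we thus have
\begin{equation}
\|\mathbf r-\mathbf r_*\|\le\|\mathbf Y_1-\hat{\mathbf z}\|+\delta\le\varepsilon.
\end{equation}
A union bound over the $D$ inputs and Markov's inequality for the length complete the proof. \qed

\subsection{Proof of Corollary~\ref{cor:arch}}

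Part (a) follows from Eq.~\eqref{eq:Lambda}, one layer at a time. For part (b), unroll the skip connections. A node of layer $\ell$ then has incoming weights of total size at most $B$ from the inputs and at most $T/L$ from each earlier layer.

Put $\Lambda_0=\max\{1,7B\}$ and $q=1+7AT/L$. If every layer $j<\ell$ has $\Lambda\le\Lambda_0q^{j-1}$, the first entry in Eq.~\eqref{eq:Lambda} is at most
\begin{equation}
7B+(q-1)\sum_{j=1}^{\ell-1}\Lambda_0q^{j-1}\le\Lambda_0q^{\ell-1}.
\end{equation}
The second entry obeys the same bound. Finally, $q^L\le\eu^{7AT}$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We reduce to the standard problem of distinguishing two biased coins. In both networks, $z$ is an odd function of $\bar X$. We first show that
\begin{equation}
\tfrac{11}{12}\,\Gamma\bar X\le z\le\Gamma\bar X\qquad\text{when }0\le\Gamma\bar X\le1.
\label{eq:linear}
\end{equation}
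We use $x(1-x^2/6)\le\sin x\le x$ for $x\in[0,1]$, which gives the upper bound at once.

In network (i), $z^{(\ell)}\le B^{\ell-L}$. The relative loss from all of the sines is therefore at most $\frac16\sum_{k\ge1}B^{-2k}\le\frac1{18}$.

In network (ii), put $q=1+T/L$. Then $z^{(\ell)}\le q^{\ell-1-L}$, and
\begin{equation}
z^{(\ell+1)}\ge qz^{(\ell)}\Big[1-\frac{q-1}{6q}\big(z^{(\ell)}\big)^2\Big].
\end{equation}
The total relative loss is at most $\frac{q-1}{6q}\sum_{k\ge1}q^{-2k}=\frac{1}{6q(q+1)}\le\frac1{12}$. This proves Eq.~\eqref{eq:linear}.

(a) Let $p=16\varepsilon/\Gamma\le2/3$. Under $\mathcal P_\pm$, let the features be independent signs with mean $\pm p$. The input distribution is the equal mixture of $\mathcal P_+$ and $\mathcal P_-$.

Since $N\ge80/p^2$, Chebyshev's inequality gives $\pm\bar X\in[p/2,3p/2]$ with probability at least $19/20$ under $\mathcal P_\pm$. On this event, Eq.~\eqref{eq:linear} gives
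\begin{equation}
\pm\sin z\ge\frac56\cdot\frac{11}{12}\cdot8\varepsilon>6\varepsilon.
\label{eq:gap}
\end{equation}
The sign of $y$ thus identifies the distribution with error probability at most $\frac1{20}+\frac1{36}<\frac1{10}$.

Consider the complete classical record of the scheme, consisting of its random choices, the values it reads, and its measurement outcomes. The laws of this record under $\mathcal P_\pm$ have total variation distance at least $4/5$. By Pinsker's inequality~\cite{Cover}, their relative entropy is at least $32/25$.

Given the earlier record, only the value of a newly read feature has different laws under $\mathcal P_+$ and $\mathcal P_-$. Each such value contributes $p\ln\frac{1+p}{1-p}\le3p^2$ to the relative entropy. If the scheme makes $Q$ reads on average under the mixture, it makes at most $2Q$ under $\mathcal P_+$. The chain rule gives $6Qp^2\ge32/25$, that is, $Q\ge\Gamma^2/(1200\varepsilon^2)$.

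(b) Let $\mathbf r$ be the Bloch vector of the output conditioned on the record. It is a function of the record, with $\|\mathbf r\|\le1$ and mean $\eu^{-\delta}\mathbf r_*$. Hence $\E\|\mathbf r-\mathbf r_*\|^2\le2\delta$. For $\delta\le1/1152$, apply part (a) to the $x$ component of $\mathbf r$, with $\varepsilon=\sqrt{2\delta}$.

For $1/1152<\delta\le1$, take $\mathcal P_\pm$ with $\varepsilon=1/24$ and measure $\sigma_x$ on the output. By Eq.~\eqref{eq:gap}, the two mean outcomes differ by at least $2\eu^{-1}(\frac{19}{20}\cdot\frac14-\frac1{20})$. The records are again a constant distance apart, and the same argument gives $Q=\Omega(\Gamma^2)$. \qed

\subsection{Proof of Corollary~\ref{cor:grad}}

Call all of the random choices other than the signs $s$ the \emph{shape} of the circuit. Its law does not depend on the $\xi_{vu}$. Given the shape, the signs are independent, and a sign on the connection $u\to v$ takes the value $s$ with probability $(1+s\xi_{vu})/2$. Differentiating this finite product gives
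\begin{equation}
\eu^{1/2}\frac{\partial}{\partial\xi_{vu}}\E[o\mid\text{shape}]=\E[G_{vu}\mid\text{shape}].
\end{equation}

Each term of the sum in Eq.~\eqref{eq:grad} is at most $2$ in absolute value. By Eq.~\eqref{eq:count}, the expected number of kicks is at most $3\Lambda_{\rm out}^2$, which also bounds the expected number of nonzero entries. Dominated convergence lets us average over shapes under the derivative. Since $\eu^{1/2}\E\,o=\cos z_{\rm out}$, the estimator is unbiased.

Finally, $o^2=1$. Given the shape, the terms $s/(1+s\xi)$ are independent, with mean zero and variance $1/(1-\xi^2)\le4/3$. Therefore $\E\sum G_{vu}^2\le\eu\cdot\frac43\cdot3\Lambda_{\rm out}^2$. \qed

\section{Data Availability}

No data or code were used in this work.

\end{document}
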